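\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\def\x{{\mathbf x}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\III{\mathrm{III}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Bounded orbits of non-Archimedean H\'enon maps]{Non-Archimedean H\'enon maps, \\ bounded orbits, and square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allen-DeMark-Petsche describing the filled Julia set of a quadratic H\'enon map over a non-Archimedean local field of odd residue characteristic.  Orbits are treated as solutions of a three-term recurrence relation.  A maximum principle takes the place of the filtration of the plane, and a closed formula for the conjugacy to the shift takes the place of the geometric construction of the horseshoe.  From the same recurrence relation we reprove their theorem on infinite $3$-adic attractors, and we obtain such attractors over $\QQ_p$ for every odd prime $p$.
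\end{abstract}

\maketitle


\section{Introduction}

\subsection{Summary of results}  Fix a non-Archimedean local field $K$ whose residue characteristic is odd.  Write $|\cdot|$ for its absolute value and $\Ocal$ for its ring of integers.  Each point of the parameter space $\Hcal=\{(a,b)\in K^2\mid b\neq0\}$ determines a H\'enon map $\phi=\phi_{a,b}$, the automorphism of $K^2$ with
\begin{equation}\label{HenonDef}
\textstyle\phi(x,y)=(a+by-x^2,x), \hskip1cm \phi^{-1}(x,y)=(y,\frac{1}{b}(x+y^2-a)).
\end{equation}
Its filled Julia set $J(\phi)$ consists of the points $P\in K^2$ whose two-sided orbit $\{\phi^n(P)\mid n\in\ZZ\}$ is bounded.  Allen-DeMark-Petsche \cite{ADP} split $\Hcal$ into the regions
\begin{equation*}
\begin{split}
\Hcal_{\I} & = \{(a,b)\in \Hcal\mid |a|\leq 1, |b|=1\} \\
\Hcal_{\II}^+ & = \{(a,b)\in \Hcal\mid |a|\leq 1, |b|<1\} \\
\Hcal_{\II}^- & = \{(a,b)\in \Hcal\mid |a|\leq |b|^2, |b|>1\} \\
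\Hcal_{\III} & = \{(a,b)\in \Hcal\mid |a|> \max(1,|b|^2)\}
\end{split}
\end{equation*}
and obtained the following result.  Recurrent points are defined in $\S$~\ref{MaxSect}, and attractors in $\S$~\ref{TrapSect}.

\begin{thm}[\cite{ADP} Thm.~1]\label{MainThm}
The following statements hold for every $(a,b)\in\Hcal$, with $\phi=\phi_{a,b}$.
\begin{itemize}
	\item[{\bf (a)}]  The set $J(\phi)$ is compact, and $J(\phi)=\emptyset$ exactly when $(a,b)\in\Hcal_\III$ and $a$ has no square root in $K$.
	\item[{\bf (b)}]  The set $J(\phi)$ is the closed unit ball $\Ocal^2$ exactly when $(a,b)\in\Hcal_\I$.
	\item[{\bf (c)}]  For $(a,b)\in\Hcal_\I\cup\Hcal_\II^+$, a point of $K^2$ lies in $J(\phi)$ if and only if it is recurrent.
	\item[{\bf (d)}]  For $(a,b)\in\Hcal_\II^+$, the set $J(\phi)$ is an attractor.
	\item[{\bf (e)}]  For $(a,b)\in\Hcal_\III$ with $a$ a square in $K$, the map $\phi:J(\phi)\to J(\phi)$ is topologically conjugate to the full two-sided shift on two symbols.
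\end{itemize}
\end{thm}

Our purpose is to give a simpler proof of all five parts.  Apart from elementary topology, it uses only Hensel's lemma for square roots and the Banach fixed point theorem.  We regard an orbit as a bisequence $(x_n)$ satisfying
$$
x_n^2=a+bx_{n-1}-x_{n+1}.
$$
The left side is quadratic and the right side is linear, so a large term must have a still larger neighbor.  This confines all bounded orbits and all recurrent orbits to one ball.  Outside $\Hcal_\III$, either $\phi$ or $\phi^{-1}$ maps this ball into itself, and the theorem follows by compactness.  In $\Hcal_\III$, each of the numbers
\begin{equation}\label{CodingIntro}
\frac{x_n}{\sqrt{1+(bx_{n-1}-x_{n+1})/a}} \hskip1cm (n\in\ZZ)
\end{equation}
attached to a bounded orbit is a square root of $a$, and each bisequence of square roots of $a$ arises exactly once.  This single statement gives both part {\bf (e)} and the empty case of part {\bf (a)}.

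The proof in \cite{ADP} is geometric.  It follows orbits through a filtration of the plane, and handles backward time with an involution of $\Hcal$.  For part {\bf (e)} it adapts the real horseshoe of Devaney-Nitecki \cite{DN}, building two families of Lipschitz curves as limits of nested tubes and then intersecting them (\cite{ADP} Lemmas 23--27 and Thm.~28).  Petsche \cite{Petsche} later used the same scheme for another family of automorphisms.  We need neither the filtration, the involution, the curves, nor the tubes.  Those tools also yield information in \cite{ADP} about the one-sided filled Julia sets, which is not part of Theorem~\ref{MainThm} and which we do not pursue.

Producing orbits from symbol sequences by solving the recurrence relation is the idea of the anti-integrable limit, due to Aubry-Abramovici \cite{AA}.  The closest precedent for our argument is Sterling-Meiss \cite{SM} on the real H\'enon map: up to normalization, our contraction in $\S$~\ref{RegionIII} is their operator (10).  Over $\RR$ they work on a ball which depends on the symbol sequence, and they must control its radius and the derivatives of the operator.  Over $K$ the square root is an isometry near $1$, so a single ball serves for all symbol sequences, and it contains every bounded orbit.  Moreover, defining the conjugacy by $(\ref{CodingIntro})$ makes its continuity and equivariance immediate.  From \cite{ADP} we retain the radius $R$ of $\S$~\ref{MaxSect}, the three test points in the proof of part {\bf (b)}, and the use of nested intersections and finite quotients in parts {\bf (c)} and {\bf (d)}.

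The recurrence relation also gives a short proof of the second theorem of \cite{ADP}, concerning attractors over $\QQ_3$, and the argument applies to any odd prime.

\begin{thm}\label{OdometerThm}
Let $K=\QQ_p$ for an odd prime $p$, let $(a,b)\in\Hcal_\II^+$, and put $c=a-\frac{b}{2}+\frac14$.  Assume that $|c|=1/p$, and if $p=3$ assume further that $c\equiv3\pmod 9$.  Set $U=(-\frac12+p\ZZ_p)\times(-\frac12+p\ZZ_p)$ and $\Acal=\bigcap_{n\geq0}\phi^n(U)$.
\begin{itemize}
	\item[{\bf (a)}]  The map $\phi:\Acal\to\Acal$ is topologically conjugate to $z\mapsto z+1$ on $\ZZ_p$.  Hence $\Acal$ is uncountable, none of its points is periodic, and every forward orbit in $\Acal$ is dense in $\Acal$.
	\item[{\bf (b)}]  The set $\Acal$ is an attractor of Haar measure zero.  It is the support of a probability measure $\mu$ which equidistributes every forward orbit starting in $U$.
	\item[{\bf (c)}]  When $p=3$, we have $\Acal=J(\phi)$, and $\mu$ equidistributes every forward orbit starting in $\ZZ_3^2$.
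\end{itemize}
\end{thm}

If $p=b=3$ and $a\equiv2\pmod 9$, then $c\equiv\frac34\equiv3\pmod 9$, and we recover \cite{ADP} Thm.~2.  The hypotheses also hold for the $5$-adic map $\phi_{1,5}$, for which such an attractor is predicted numerically in \cite{ADP} $\S$~4.4.  Our proof is a two-variable version of the familiar method of lifting cycles from one power of $p$ to the next; see desJardins-Zieve \cite{DZ} and Fan-Liao \cite{FL}.  In Remark~\ref{ConjRem} we observe that over every $K$ some of the attractors in Theorem~\ref{MainThm} {\bf (d)} are infinite, as conjectured in \cite{ADP}.

\subsection{Plan of the paper}  We set up notation and the square root in $\S$~\ref{PrelimSect}, and prove the maximum principle in $\S$~\ref{GeneralSect}.  Regions $\Hcal_\I$ and $\Hcal_\II^\pm$ are treated in $\S$~\ref{RegionsIandII}, and region $\Hcal_\III$ in $\S$~\ref{RegionIII}.  Theorem~\ref{OdometerThm} is proved in $\S$~\ref{ExamplesSect}, which plays no part in the proof of Theorem~\ref{MainThm}.


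\section{Square roots in non-Archimedean fields}\label{PrelimSect}

Let $\pi$ be a uniformizer of $K$.  Our hypotheses imply that $K$ is complete, that closed balls are compact and open, that each ring $\Ocal/\pi^k\Ocal$ is finite, and that $|2|=1$.  The plane $K^2$ carries the norm $\|(x,y)\|=\max(|x|,|y|)$.

\begin{lem}\label{SqrtLem}
Squaring is an isometric bijection from $1+\pi\Ocal$ to itself.
\end{lem}
\begin{proof}
For $u,v\in1+\pi\Ocal$ we have $|u+v|=|2|=1$, so $|u^2-v^2|=|u-v|$.  For $w\in1+\pi\Ocal$, the polynomial $z^2-w$ has the simple root $1$ modulo $\pi$, which lifts to a root in $1+\pi\Ocal$ by Hensel's lemma.
\end{proof}

We write $w\mapsto\sqrt{w}$ for the inverse isometry of $1+\pi\Ocal$.


\section{General properties of orbits}\label{GeneralSect}

\subsection{Orbits as bisequences}  By $(\ref{HenonDef})$, the orbit of a point $P\in K^2$ has the form $\phi^n(P)=(x_n,x_{n-1})$, where
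\begin{equation}\label{Recurrence}
x_n^2=a+bx_{n-1}-x_{n+1} \hskip1cm (n\in\ZZ).
\end{equation}
Conversely, each solution of $(\ref{Recurrence})$ in $K^\ZZ$ comes from exactly one point, namely $P=(x_0,x_{-1})$.  Under this correspondence $\phi$ becomes the shift $(x_n)\mapsto(x_{n+1})$, and $J(\phi)$ becomes the set of bounded solutions.

\subsection{A maximum principle}\label{MaxSect}  Call $P\in K^2$ {\em recurrent} if each neighborhood of $P$ contains $\phi^m(P)$ for some $m\geq1$.  Put
$$
R=\max(1,|a|^{1/2},|b|), \hskip1cm S=\{P\in K^2\mid\|P\|\leq R\}.
$$

\begin{prop}\label{MaxProp}
For every $(a,b)\in\Hcal$ we have $J(\phi)=\bigcap_{n\in\ZZ}\phi^n(S)$.  This set is compact and contains all recurrent points.
\end{prop}
\begin{proof}
Given $P\in K^2$, set $N_n=\max(R,|x_n|)$.  Since $|a|\leq R^2$, $|b|\leq R$, and $1\leq R$, the relation $(\ref{Recurrence})$ gives
\begin{equation}\label{MaxIneq}
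N_n^2\leq R\max(N_{n-1},N_{n+1}).
\end{equation}
If $P\in J(\phi)$, let $M=\sup_nN_n<\infty$.  If instead $P$ is recurrent, choose $m\geq1$ with $\|\phi^m(P)-P\|\leq R$, and let $M=\max(N_{-1},\dots,N_m)$; as $N_{-1}=N_{m-1}$ and $N_m=N_0$, this maximum is attained at an index $0\leq n\leq m-1$.  In both cases $(\ref{MaxIneq})$ yields $M^2\leq RM$, so $\|P\|\leq M\leq R$.

Thus $S$ contains both $J(\phi)$ and the set of recurrent points.  Each of these sets is invariant under the homeomorphisms $\phi^{\pm1}$, so each lies in the compact set $\bigcap_{n\in\ZZ}\phi^n(S)$.  That set lies in $J(\phi)$ because $S$ is bounded.
\end{proof}


\section{Regions $\Hcal_\I$ and $\Hcal_\II^\pm$: trapping sets and attractors}\label{RegionsIandII}

\subsection{Trapping sets}\label{TrapSect}  As in \cite{ADP}, an {\em attractor} is a nonempty compact set $\Acal$ with $\phi(\Acal)=\Acal$ which is a proper subset of some open set $U$ such that $\dist(\phi^n(P),\Acal)\to0$ as $n\to+\infty$ for all $P\in U$.

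\begin{lem}\label{TrapLem}
Assume $a,b\in\Ocal$.  Let $U\subseteq\Ocal^2$ be a nonempty compact set with $\phi(U)\subseteq U$, and let $\Acal=\bigcap_{n\geq0}\phi^n(U)$.
\begin{itemize}
	\item[{\bf (a)}]  The set $\Acal$ is nonempty and compact, $\phi(\Acal)=\Acal$, and $\dist(\phi^n(P),\Acal)\to0$ for all $P\in U$.
	\item[{\bf (b)}]  For each $k\geq1$, the map $\phi$ permutes the image $\Acal_k$ of $\Acal$ in $(\Ocal/\pi^k\Ocal)^2$.  Consequently every point of $\Acal$ is recurrent.
\end{itemize}
\end{lem}
\begin{proof}
{\bf (a)}  The nonempty compact sets $\phi^n(U)$ decrease and $\phi$ is injective, which gives the first two assertions.  For $P\in U$, every subsequential limit of $\phi^n(P)$ lies in each $\phi^j(U)$, hence in $\Acal$.  The third assertion follows since $U$ is compact.

{\bf (b)}  Having coefficients in $\Ocal$, the map $\phi$ induces a self-map of the finite set $\Acal_k$.  This map is surjective by {\bf (a)}, so it is a permutation.  If $m$ is its order, then $\phi^m(P)\equiv P\pmod{\pi^k}$ for all $P\in\Acal$.
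\end{proof}

\subsection{The filled Julia set in regions $\Hcal_\I$ and $\Hcal_\II^\pm$}  We now combine Proposition~\ref{MaxProp} with Lemma~\ref{TrapLem}.

\begin{proof}[Proof of Theorem~\ref{MainThm}, apart from {\bf (a)} and {\bf (e)} in region $\Hcal_\III$]
Compactness of $J(\phi)$ is part of Proposition~\ref{MaxProp}.

If $(a,b)\in\Hcal_\I$, then $S=\Ocal^2$ and both $\phi^{\pm1}$ have coefficients in $\Ocal$, so $\phi(S)=S$ and $J(\phi)=\Ocal^2$.  Conversely, let $(a,b)\in\Hcal$ be arbitrary and suppose $J(\phi)=\Ocal^2$.  Then $\Ocal^2$ contains $\phi(0,0)=(a,0)$, $\phi(0,1)=(a+b,0)$, and $\phi^{-1}(a+1,0)=(0,1/b)$.  Hence $a,b,1/b\in\Ocal$, that is, $(a,b)\in\Hcal_\I$.  This proves {\bf (b)}.

If $(a,b)\in\Hcal_\I\cup\Hcal_\II^+$, then $S=\Ocal^2$ and $\phi(S)\subseteq S$, so
\begin{equation}\label{JuliaNested}
J(\phi)=\bigcap_{n\geq0}\phi^n(\Ocal^2).
\end{equation}
By Lemma~\ref{TrapLem}, this set is nonempty, consists of recurrent points, and attracts every orbit starting in the open set $\Ocal^2$.  There are no other recurrent points by Proposition~\ref{MaxProp}, which proves {\bf (c)}.  In region $\Hcal_\II^+$ we have $J(\phi)\neq\Ocal^2$ by {\bf (b)}, which proves {\bf (d)}.

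If $(a,b)\in\Hcal_\II^-$, then $R=|b|$, and $|(x+y^2-a)/b|\leq R$ for $(x,y)\in S$.  Thus $\phi^{-1}(S)\subseteq S$, and $J(\phi)=\bigcap_{n\geq0}\phi^{-n}(S)$ is a decreasing intersection of nonempty compact sets.  So $J(\phi)\neq\emptyset$ here as well, which proves {\bf (a)} outside $\Hcal_\III$.
\end{proof}

\begin{rem}\label{ConjRem}
Conjecture 1 of \cite{ADP} asserts that over each $K$ there is some $(a,b)\in\Hcal_\II^+$ with $J(\phi)$ infinite.  To prove it, take $a=0$ and $0<|b|<1$, and let $\alpha=b-1$, a unit.  The first coordinate of $\phi(x,y)$ is
$$
\alpha+b(y-\alpha)-(x+\alpha)(x-\alpha).
$$
Since $|2\alpha|=1$, it follows that $\phi$ maps each of the disjoint compact sets
$$
\{(x,y)\mid|x-\alpha|=|y-\alpha|=|\pi|^k\} \hskip1cm (k\geq1)
$$
into itself.  By Lemma~\ref{TrapLem} {\bf (a)}, each of them meets $J(\phi)$.
\end{rem}

\subsection{Examples in $\QQ_p$}\label{ExamplesSect}  Here $K=\QQ_p$ and $\pi=p$, with $|p|=1/p$.  We say that $\mu$ {\em equidistributes} the forward orbit of $Q\in\ZZ_p^2$ if
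\begin{equation}\label{Equi}
\lim_{n\to+\infty}\frac1n\sum_{i=1}^nf(\phi^i(Q))=\int f\,d\mu
\end{equation}
for every continuous $f:\ZZ_p^2\to\RR$.

\begin{proof}[Proof of Theorem~\ref{OdometerThm} {\bf (a)}]
In the variables $t_n=x_n+\frac12$, the relation $(\ref{Recurrence})$ reads
\begin{equation}\label{tRec}
t_{n+1}=t_n+c+bt_{n-1}-t_n^2.
\end{equation}
As $b,c\in p\ZZ_p$, we have $\phi(U)\subseteq U$, and Lemma~\ref{TrapLem} applies.  Along an orbit in $\Acal$ every $t_n$ lies in $p\ZZ_p$, so $(\ref{tRec})$ gives
\begin{equation}\label{tCong}
t_n\equiv t_0+nc\pmod{p^2}.
\end{equation}

Let $P,P'\in\Acal$ be distinct, with bisequences $(t_n),(t_n')$, and put $d_n=t_n'-t_n$.  Then
\begin{equation}\label{dRec}
d_{n+1}=(1-t_n-t_n')d_n+bd_{n-1}.
\end{equation}
Because $\phi$ permutes every $\Acal_k$, it is an isometry of $\Acal$.  So $\max(|d_n|,|d_{n-1}|)$ equals $D=\|P'-P\|$ for all $n\in\ZZ$.  If $|d_n|<D$ for some $n$, then $|d_{n+1}|<D$ by $(\ref{dRec})$, a contradiction.  Hence $|d_n|=D$ for all $n$.  In particular $P\mapsto t_0$ embeds $\Acal$ isometrically in $p\ZZ_p$, and therefore
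\begin{equation}\label{Count}
\#\Acal_{k+1}\leq p^k \hskip1cm (k\geq0).
\end{equation}

The units $e_n=d_n/d_0$ also satisfy $(\ref{dRec})$.  Reducing modulo $p$ shows that they are all congruent to $e_0=1$.  Reducing modulo $p^2$ then gives $e_{n+1}-e_n\equiv b-t_n-t_n'$, and summing with the help of $(\ref{tCong})$ we find
$$
e_n\equiv1+\beta n-cn^2\pmod{p^2}, \hskip1cm \beta=b+c-t_0-t_0'\in p\ZZ_p.
$$
Now suppose $P'=\phi^m(P)\neq P$ with $m\geq1$, so that $d_n=t_{n+m}-t_n$.  Telescoping,
$$
\frac{t_{pm}-t_0}{t_m-t_0}=\sum_{i=0}^{p-1}e_{im}\equiv p-cm^2\,\frac{(p-1)p(2p-1)}{6}\pmod{p^2}.
$$
The right side is congruent to $p$ if $p\geq5$, and to $3(1+m^2)$ if $p=3$.  In either case the quotient on the left has absolute value $1/p$.  Since $|t_1-t_0|=1/p$ by $(\ref{tCong})$, induction gives
$$
\|\phi^{p^k}(P)-P\|=|t_{p^k}-t_0|=p^{-k-1} \hskip1cm (k\geq0).
$$
So the class of $P$ in $\Acal_{k+1}$ has minimal period $p^k$, and by $(\ref{Count})$ its cycle is all of $\Acal_{k+1}$.  Thus $n\mapsto\phi^n(P)$ induces compatible bijections $\ZZ/p^k\ZZ\to\Acal_{k+1}$.  As $\Acal$ is closed, their inverse limit is a homeomorphism $\ZZ_p\to\Acal$, and it conjugates $z\mapsto z+1$ to $\phi$.
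\end{proof}

\begin{proof}[Proof of Theorem~\ref{OdometerThm} {\bf (b)} and {\bf (c)}]
By $(\ref{Count})$, the Haar measure of $\Acal$ is at most $p^k\cdot p^{-2k-2}$ for all $k$, hence zero.  In particular $\Acal\neq U$, so $\Acal$ is an attractor by Lemma~\ref{TrapLem}.

Let $\mu$ be the image of the Haar probability measure of $\ZZ_p$ under the conjugacy; it gives mass $p^{-k}$ to each class in $\Acal_{k+1}$.  Let $Q\in U$.  Since $\dist(\phi^n(Q),\Acal)\to0$, the reduction of $\phi^n(Q)$ modulo $p^{k+1}$ eventually enters the cycle $\Acal_{k+1}$ and then runs around it.  Hence $(\ref{Equi})$ holds whenever $f$ is constant on the classes modulo some $p^{k+1}$, and such functions are uniformly dense in the continuous ones.

If $p=3$, then $a\equiv-\frac14\equiv2\pmod3$.  An orbit starting in $\ZZ_3^2$ therefore satisfies $x_{n+1}\equiv2-x_n^2\pmod3$ for $n\geq0$, which forces $x_2\equiv x_3\equiv1\equiv-\frac12\pmod 3$.  So $\phi^3(\ZZ_3^2)\subseteq U\subseteq\ZZ_3^2$, and {\bf (c)} follows from {\bf (b)} and $(\ref{JuliaNested})$.
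\end{proof}


\section{Region $\Hcal_\III$: a formula for the conjugacy to the shift}\label{RegionIII}

Let $\Gamma=\{\gamma\in K\mid\gamma^2=a\}$.  Give $\Gamma^\ZZ$ the product topology, and let $\sigma:\Gamma^\ZZ\to\Gamma^\ZZ$ be the shift, $\sigma(s)_n=s_{n+1}$.  We allow $\Gamma$ to be empty.

\begin{thm}\label{ShiftThm}
For every $(a,b)\in\Hcal_\III$ there is a homeomorphism $h:J(\phi)\to\Gamma^\ZZ$ with $h\circ\phi=\sigma\circ h$.
\end{thm}
\begin{proof}
In this region $|a|=R^2$ and $\theta=\max(1,|b|)/R<1$.  Let $X$ be the set of all $\x=(x_n)\in K^\ZZ$ with $\|\x\|_\infty=\sup_n|x_n|\leq R$, a nonempty complete metric space.  For $\x\in X$ we have
\begin{equation}\label{Small}
\bigg|\frac{bx_{n-1}-x_{n+1}}{a}\bigg|\leq\frac{\theta}{R}\|\x\|_\infty<1,
\end{equation}
so Lemma~\ref{SqrtLem} defines a unit
$$
u_n(\x)=\sqrt{1+(bx_{n-1}-x_{n+1})/a}.
$$
The relation $(\ref{Recurrence})$ says that $x_n^2=a\,u_n(\x)^2$.  Hence Proposition~\ref{MaxProp} identifies $J(\phi)$, as a set, with
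$$
\{\x\in X\mid x_n/u_n(\x)\in\Gamma\text{ for all }n\in\ZZ\}.
$$
Define $h:J(\phi)\to\Gamma^\ZZ$ by $h(P)_n=x_n/u_n(\x)$, where $\x$ is the bisequence of $P$.  Shifting $\x$ shifts $h(P)$, so $h\circ\phi=\sigma\circ h$.  Each coordinate $h(P)_n$ is a continuous function of $x_{n-1},x_n,x_{n+1}$, which are polynomials in $P$, so $h$ is continuous.

For $s\in\Gamma^\ZZ$, the fiber $h^{-1}(s)$ is precisely the set of fixed points of
$$
T_s:X\to X, \hskip1cm T_s(\x)_n=s_nu_n(\x).
$$
This map takes values in $X$ because $|s_n|=R$.  Since the square root is an isometry, $(\ref{Small})$ applied to $\x-\x'$ gives
$$
\|T_s(\x)-T_s(\x')\|_\infty\leq\theta\|\x-\x'\|_\infty.
$$
By the Banach fixed point theorem, $h^{-1}(s)$ has exactly one element.  So $h$ is a continuous bijection from a compact space to a Hausdorff space, and is therefore a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm} {\bf (a)} and {\bf (e)} in region $\Hcal_\III$]
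The set $J(\phi)$ is compact by Proposition~\ref{MaxProp}.  If $a$ is not a square in $K$, then $\Gamma$ is empty, and so is $J(\phi)$ by Theorem~\ref{ShiftThm}.  Otherwise $\Gamma$ has two elements, because $a\neq0$ and $2\neq0$ in $K$.  Then $J(\phi)$ is nonempty, and $h$ is the required conjugacy.
\end{proof}


\begin{thebibliography}{9}

\bibitem{ADP} K.~Allen, D.~DeMark, and C.~Petsche, {\em Non-Archimedean H\'enon maps, attractors, and horseshoes}, Res. Number Theory {\bf 4} (2018); arXiv:1610.04271.

\bibitem{AA} S.~Aubry and G.~Abramovici, {\em Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D {\bf 43} (1990), 199--219.

\bibitem{DZ} D.~L.~desJardins and M.~E.~Zieve, {\em Polynomial mappings mod $p^n$}, preprint, arXiv:math/0103046.

\bibitem{DN} R.~Devaney and Z.~Nitecki, {\em Shift automorphisms in the H\'enon mapping}, Comm. Math. Phys. {\bf 67} (1979), 137--146.

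\bibitem{FL} A.~Fan and L.~Liao, {\em On minimal decomposition of $p$-adic polynomial dynamical systems}, Adv. Math. {\bf 228} (2011), 2116--2144; arXiv:1010.5583.

\bibitem{Petsche} C.~Petsche, {\em Attractors associated to a family of hyperbolic $p$-adic plane automorphisms}, arXiv:1810.06708.

\bibitem{SM} D.~Sterling and J.~D.~Meiss, {\em Computing periodic orbits using the anti-integrable limit}, Phys. Lett. A {\bf 241} (1998), 46--52; arXiv:chao-dyn/9802014.

\end{thebibliography}

\end{document}
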